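\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CL}{\mathcal{C}_\Lambda}
\newcommand{\hp}{\widehat{\varphi}}
\newcommand{\hz}{\widehat{\varphi_0}}
\newcommand{\hf}{\widehat{f}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jp}[1]{\langle#1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\title{Sharp frame conditions for pure Gaussian wavepackets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C15, 42C40, 41A25}
\keywords{Gaussian wavepackets, parabolic scaling, frames, vanishing moments}

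\begin{document}

\begin{abstract}
We characterize the finite sums of Gaussians that generate frames under parabolic dilation, rotation and translation. One directional vanishing moment is necessary and sufficient, and no covering hypothesis is needed. For general windows we find the optimal moment and decay exponents and the exact order of the discretization error. For separable Gaussian windows we show that the translation step must be small in the direction of oscillation, while the transversal step may be arbitrarily large.
\end{abstract}
\maketitle

\section{Introduction}

Decompositions into parabolically scaled wavepackets are a standard tool in the study of wave propagation and of singularities along curves \cite{CF,Sm,CD}. Numerical methods favor packets built from Gaussians \cite{ACT}, and so do Gaussian beam parametrices \cite{BHR}. It is therefore natural to ask which Gaussian windows and which lattices give stable expansions of all of $L^2(\R^2)$.

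Let $D_j=\operatorname{diag}(4^j,2^j)$, let $R_\theta$ be the rotation by the angle $\theta$, and put
\[
A_{j,k}=D_jR_{2\pi k/2^j},\qquad B_{j,k}=(A_{j,k}^*)^{-1}=D_j^{-1}R_{2\pi k/2^j}.
\]
Given windows $\varphi_0,\varphi\in L^2(\R^2)$ and a lattice $\Lambda\subseteq\R^2$, the system $\CL$ consists of the functions
\[
\varphi_0(x-\lambda),\quad 8^{j/2}\varphi(A_{j,k}x-\lambda)
\qquad(j\geq1,\ 0\le k<2^j,\ \lambda\in\Lambda).
\]
Its Calder\'on sum is
\[
m(\xi)=|\hz(\xi)|^2+\sum_{j,k}|\hp(B_{j,k}\xi)|^2,
\]
and we write $A=\essinf m$ and $B=\esssup m$. We measure the fineness of $\Lambda$ by the length $\rho$ of a shortest nonzero vector of its dual lattice.

De Hoop, Gr\"ochenig and Romero \cite[Theorem 3.6]{HGR} proved that $\CL$ is a frame on all sufficiently fine lattices, provided that $0<A\le B<\infty$ and
\begin{equation}\label{eq_gauss}
|\hz(\xi)|\lesssim e^{-\delta|\xi|^2},\qquad
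|\hp(\xi)|\lesssim\min(1,|\xi_1|)^\varsigma e^{-\delta|\xi|^2}
\end{equation}
with $\delta>0$ and $\varsigma>2$. For $\Lambda=a\Z\times b\Z$ they require both $a$ and $b$ to be small. Their error term is $e^{-\tau/a^2}+e^{-\tau/b^2}$, with an unspecified $\tau>0$. We improve the hypotheses on the windows, the error term and the range of lattices.

First, we show in Theorem \ref{th_frame} that it is enough to assume
\begin{equation}\label{eq_poly}
|\hz(\xi)|\lesssim(1+|\xi|)^{-\alpha},\qquad
|\hp(\xi)|\lesssim\min(1,|\xi_1|)^\varsigma(1+|\xi|)^{-\alpha}
\end{equation}
with
\[
\varsigma>1/2,\qquad\alpha>1.
\]
The condition $A>0$ is then necessary and sufficient for the frame property on fine lattices. The normalized frame operator differs from the Fourier multiplier with symbol $m$ by $O(\rho^{-\alpha})$, and by $O(e^{-\delta\rho^2/2})$ under \eqref{eq_gauss}. Both rates are attained. The frame property can fail at $\varsigma=1/2$ and at $\alpha=1$, even when $0<A\le B<\infty$ (Proposition \ref{prop_sharp}).

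Second, we remove the covering hypothesis, which is checked numerically for the example in \cite{HGR}. Let $\varphi_0$ and $\varphi\neq0$ be finite linear combinations of modulated Gaussians. By Theorem \ref{th_smooth}, $\CL$ is a frame for some lattice, or equivalently for all sufficiently fine lattices, if and only if
\begin{equation}\label{eq_iff}
\hz(0)\neq0\qquad\text{and}\qquad\hp(0,\xi_2)=0\quad(\xi_2\in\R).
\end{equation}
In particular, two Gaussians suffice for $\varphi$, and one never does.

Third, we show that the lattice does not have to be fine. Let $\varphi_0$ be a Gaussian and let
\begin{equation}\label{eq_pure}
\hp(\xi)=g(\xi_1)e^{-\beta\xi_2^2},\qquad
g(t)=\sum_{n=1}^Mc_ne^{-\delta_0(t-t_n)^2}\not\equiv0,\qquad g(0)=0,
\end{equation}
where $\beta,\delta_0>0$ and $t_n\in\R$. Theorems \ref{th_cusp} and \ref{th_obstruction} provide constants $c,C>0$ such that
\begin{equation}\label{eq_frameset}
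\mathcal{C}_{a\Z\times b\Z}\quad
\begin{cases}
\text{is a frame}&\text{if }a(1+b)\le c,\\
\text{is not a frame}&\text{if }a^2\log(2+b)\geq C.
\end{cases}
\end{equation}
Thus every transversal step $b$ occurs in a frame. The admissible steps $a$ are bounded, and they tend to $0$ as $b\to\infty$. We do not determine the exact rate at which they do so.

\subsection{Related work}
The closest result is the theorem of \cite{HGR} quoted above, whose proof adapts Daubechies' criterion \cite{Da}. We take from \cite{HGR} the star-norm and the comparison of the frame operator with a Fourier multiplier. For cone-adapted shearlets, Kittipoom, Kutyniok and Lim \cite{KKL} work with moment and decay exponents larger than $3$. Curvelet-type frames are constructed by perturbation in \cite{RN}. The results of \cite{Vo,RVV} cover much more general frequency decompositions and function spaces. They concern fine lattices and involve derivatives of $\hp$. General sufficient conditions in terms of correlation sums are given in \cite{LV}.

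Several of our ingredients are classical. The necessity of the Calder\'on bounds is due to Chui and Shi \cite{CS} for wavelets; see \cite{CHL,FL} for generalized shift-invariant systems. The weight $\xi_1^{-2}$ behind the threshold $\varsigma=1/2$ is that of the shearlet admissibility condition \cite{DKST}. Our frame criterion is an instance of the weighted Schur test. The reduction of Gaussian frame inequalities to the sampling of entire functions comes from Gabor analysis \cite{Ly,SW}. The sampling set in Section \ref{sec_cusp} is a union of complex lines; sampling on hypersurfaces is studied in \cite{OSV}. We need explicit dependence on $b$, and obtain it from Hermite's interpolation formula.

\subsection{Organization}
Section \ref{sec_orbits} describes the distribution of the points $B_{j,k}\xi$. Section \ref{sec_fine} contains the results on fine lattices and the examples showing their sharpness. The two halves of \eqref{eq_frameset} are proved in Sections \ref{sec_cusp} and \ref{sec_obstruction}.

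\medskip
\textbf{Notation:} We write $\hf(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$, $\jp{\xi}=1+|\xi|$ and $\mu(\xi)=\min(1,|\xi_1|)^\varsigma$. The lattice $\Lambda$ has volume $|\Lambda|$ and dual lattice $\Gamma$. The frame operator of $\CL$ is $S_\Lambda$, and $M_m$ is the Fourier multiplier with symbol $m$. We set
\[
Q_\Lambda(f)=|\Lambda|\sum_{\psi\in\CL}|\jp{f,\psi}|^2
\]
and denote by $A_\Lambda$ and $B_\Lambda$ the infimum and supremum of $Q_\Lambda$ on the unit sphere of $L^2(\R^2)$. Thus $\CL$ is a frame when $0<A_\Lambda\le B_\Lambda<\infty$. Unless stated otherwise, constants depend only on the windows and the exponents, and may change from line to line.

\section{Estimates for rotation-dilation orbits}\label{sec_orbits}

Following \cite{HGR}, let
\[
\norm{\Psi}_*=\esssup_\xi\sum_{j,k}|\Psi(B_{j,k}\xi)|.
\]
We estimate this norm by means of squares whose side equals their distance to the vertical axis. For $u>0$ and $t\in\R$ let
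\[
W_{u,t}=\{\eta:\ u\le|\eta_1|\le2u,\ t\le\eta_2\le t+u\}.
\]

\begin{lemma}\label{lem_squares}
For all $\xi$, $u$ and $t$, at most four pairs $(j,k)$ satisfy $B_{j,k}\xi\in W_{u,t}$.
\end{lemma}

\begin{proof}
For $\eta,\eta'\in W_{u,t}$ we have
\[
|D_j\eta|\le|D_j\eta'|+\sqrt2\,4^ju<4|D_j\eta'|\le|D_{j'}\eta'|\qquad(j'\geq j+2).
\]
Since $\eta=B_{j,k}\xi$ implies $|D_j\eta|=|\xi|$, at most two values of $j$ occur.

Fix $j$ and the sign of $\eta_1$, and write $D_j\eta=\pm|\xi|(\cos\theta,\sin\theta)$ with $|\theta|<\pi/2$. Then $\cos\theta\geq4^ju/|\xi|$, and $\sin\theta$ lies in a fixed interval of length $2^ju/|\xi|$. By the mean value theorem, two such angles differ by at most $2^{-j}$. Angles belonging to different $k$ differ by at least $2\pi2^{-j}$, so only one $k$ occurs.
\end{proof}

The sets $W_{u,nu}$ with $u\in2^{\Z}$ and $n\in\Z$ cover $\{\eta_1\ne0\}$. Hence
\begin{equation}\label{eq_whitney}
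\norm{\Psi}_*\le4\sum_{u\in2^\Z}\sum_{n\in\Z}\sup_{W_{u,nu}}|\Psi|.
\end{equation}
To treat both windows at once, put $\norm{\Psi}_{(\varsigma)}=\norm{\Psi}_\infty+\norm{\mu^2\Psi}_*$.

\begin{prop}\label{prop_star}
Let $\varsigma>1/2$ and $\alpha>1$. Uniformly in $y\in\R^2$ and $\rho\geq1$,
\[
\norm{\jp{\eta-y}^{-\alpha}}_{(\varsigma)}\lesssim1,\qquad
\norm{1_{\{|\eta_1|\geq\rho\}}|\eta_1|\jp{\eta}^{-\alpha}}_{(\varsigma)}\lesssim\rho^{1-\alpha}.
\]
\end{prop}

\begin{proof}
The bounds for the supremum norms are clear. Let $d_u$ be the distance from $|y_1|$ to $[u,2u]$. Then
\[
\sum_n\sup_{\eta\in W_{u,nu}}\jp{\eta-y}^{-\alpha}
\lesssim\sum_{n\geq0}(1+d_u+nu)^{-\alpha}
\lesssim\jp{d_u}^{-\alpha}+u^{-1}\jp{d_u}^{1-\alpha}.
\]
For $u\le1$ this is $O(1/u)$, while $\mu^2\lesssim u^{2\varsigma}$ on $W_{u,nu}$. The series $\sum u^{2\varsigma-1}$ over dyadic $u\le 1$ converges. For $u\geq1/2$ the displayed expression is $O(1)$, and it is $O(u^{-\alpha})$ if $d_u\geq u/2$. The latter condition fails for at most three dyadic $u$. So \eqref{eq_whitney} gives the first estimate.

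For $y=0$ we have $d_u=u$. The second estimate therefore follows from $\sum_{u\geq\rho/2}u^{1-\alpha}\lesssim\rho^{1-\alpha}$.
\end{proof}

We now turn to lower bounds. Let $\chi_R$ be the characteristic function of $\{R\le|\xi|\le5R\}$.

\begin{lemma}\label{lem_lower}
If $\eta_1=\eta_1'\neq0$, then
\begin{equation}\label{eq_liminf}
\liminf_{R\to\infty}R^{-2}\sum_{j\geq1}16^j\chi_R(D_j\eta)\chi_R(D_j\eta')\geq\eta_1^{-2}.
\end{equation}
Moreover, $\int|\Psi(\eta)|\eta_1^{-2}d\eta\le24\pi\norm{\Psi}_*$ for every measurable $\Psi$.
\end{lemma}

\begin{proof}
Choose $j$ with $R\le4^j|\eta_1|<4R$. For large $R$ we have $j\geq1$ and $2^j\max(|\eta_2|,|\eta_2'|)\le R$. This single term gives \eqref{eq_liminf}. Next,
\[
24\pi R^2\norm{\Psi}_*\geq\int\chi_R(\xi)\sum_{j,k}|\Psi(B_{j,k}\xi)|\,d\xi
=\int|\Psi(\eta)|\sum_j16^j\chi_R(D_j\eta)\,d\eta,
\]
and Fatou's lemma gives the second claim.
\end{proof}

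\begin{prop}\label{prop_cover}
Suppose that $\hp\not\equiv0$ is real analytic, that $\hz$ is continuous, and that $\hz(0)\neq0$. Then $A>0$.
\end{prop}

\begin{proof}
We first consider large $\xi$. Let $d$ be the least integer such that $\partial_1^d\hp(0,\cdot)\not\equiv0$. By Taylor's formula there are $y_0\in\R$ and $\varepsilon>0$ with
\[
|\hp(\eta)|\gtrsim|\eta_1|^d\qquad(|\eta_1|\le\varepsilon,\ |\eta_2-y_0|\le\varepsilon).
\]
Choose $j$ so that $v=4^{-j}|\xi|$ lies in $[\varepsilon/(8\pi),\varepsilon/(2\pi))$. Then $B_{j,k}\xi=(v\cos\theta_k,2^jv\sin\theta_k)$, where the angles $\theta_k$ have spacing $2\pi2^{-j}$. As $k$ varies, the second coordinate moves in steps of size at most $\varepsilon$ from below $-2^{j-1}v$ to above $2^{j-1}v$. For large $|\xi|$ it therefore comes within $\varepsilon$ of $y_0$, and at that point $|\cos\theta_k|\geq1/2$. Hence $m(\xi)\gtrsim1$.

Since $m$ is lower semicontinuous and $m(0)>0$, it remains to show that $m(\xi)>0$ for each $\xi\neq0$. Give $\eta_1$ and $\eta_2$ the weights $2$ and $1$. Let $P\neq0$ be the part of lowest weight, say $w$, in the Taylor series of $\hp$ at $0$. Then $2^{jw}\hp(D_j^{-1}\zeta)\to P(\zeta)$ uniformly on the circle $|\zeta|=|\xi|$. Because $P(s^2\zeta_1,s\zeta_2)=s^wP(\zeta)$, the polynomial $P$ does not vanish identically on that circle. The points $R_{2\pi k/2^j}\xi$ become dense in the circle, so some $\hp(B_{j,k}\xi)$ is nonzero.
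\end{proof}

\section{Frames on fine lattices}\label{sec_fine}

\subsection{Representation of the frame form}
For $f\in L^2(\R^2)$ let
\[
F_{j,k}(\eta)=8^{j/2}\hf(A_{j,k}^*\eta),\qquad G_0=\hf\,\overline{\hz},\qquad G_{j,k}=F_{j,k}\overline{\hp}.
\]
The symbol $\sum_G$ denotes summation over $G_0$ and all $G_{j,k}$. These functions are integrable, and the coefficients of $f$ with respect to $\CL$ are $\int G(\eta)e^{2\pi i\lambda\cdot\eta}d\eta$. Parseval's identity on $\R^2/\Gamma$ gives
\begin{equation}\label{eq_per}
Q_\Lambda(f)=\sum_G\int_{\R^2/\Gamma}\Big|\sum_{\gamma\in\Gamma}G(\eta+\gamma)\Big|^2d\eta,
\end{equation}
where both sides may be infinite. Expanding the square, we get
\begin{equation}\label{eq_expand}
Q_\Lambda(f)=\sum_{\gamma\in\Gamma}E_\gamma(f),\qquad
E_\gamma(f)=\sum_G\int_{\R^2}G(\eta)\overline{G(\eta+\gamma)}\,d\eta.
\end{equation}
This is valid if all $G$ are nonnegative, or if the sums and integrals converge absolutely. Note that $E_0(f)=\int m|\hf|^2$.

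\begin{lemma}\label{lem_nec}
For all windows and lattices, $A_\Lambda\le A\le B\le B_\Lambda$.
\end{lemma}

\begin{proof}
If the support of $\hf$ has diameter less than $\rho$, then so does that of each $G$, because $B_{j,k}$ is a contraction. For such $f$, \eqref{eq_per} reads $Q_\Lambda(f)=\int m|\hf|^2$. Now let $\hf$ run through characteristic functions of sets of small diameter.
\end{proof}

\subsection{A weighted frame criterion}
Each term of $E_\gamma$ contains two copies of $\hp$, and Daubechies' criterion exploits the zero of only one of them at a time. The following estimate involves $\mu^2$ instead of $\mu$.

\begin{lemma}\label{lem_schur}
Assume that $|\hz|\le K$ and $|\hp|\le\mu K$. Let $\Gamma'=-\Gamma'$ be a subset of $\Gamma$, let $q$ be a positive measurable function, and put
\[
\Psi(\eta)=\sum_{\gamma\in\Gamma'}K(\eta)K(\eta+\gamma)\frac{q(\eta)}{q(\eta+\gamma)}.
\]
Then
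\[
\sum_{\gamma\in\Gamma'}\sum_G\int|G(\eta)G(\eta+\gamma)|\,d\eta\le\norm{\Psi}_{(\varsigma)}\norm{f}_2^2.
\]
\end{lemma}

\begin{proof}
We have $|G|\le Kh$, with $h=|\hf|$ or $h=\mu|F_{j,k}|$. Insert the inequality
\[
2h(\eta)h(\eta+\gamma)\le h(\eta)^2\frac{q(\eta)}{q(\eta+\gamma)}+h(\eta+\gamma)^2\frac{q(\eta+\gamma)}{q(\eta)}.
\]
Since $\Gamma'$ is symmetric, the two terms contribute equally, and the sum belonging to $G$ is at most $\int h^2\Psi$. Finally,
\[
\sum_{j,k}\int|F_{j,k}|^2\mu^2\Psi=\int|\hf(\xi)|^2\sum_{j,k}(\mu^2\Psi)(B_{j,k}\xi)\,d\xi.\qedhere
\]
\end{proof}

\subsection{Asymptotics for the frame bounds}

\begin{theorem}\label{th_frame}
Assume \eqref{eq_poly} with $\varsigma>1/2$ and $\alpha>1$. Then $B_\Lambda<\infty$ for every lattice. The error $\varepsilon_\Lambda=\norm{\,|\Lambda|S_\Lambda-M_m}_{L^2\to L^2}$ satisfies
\begin{equation}\label{eq_rate_poly}
\varepsilon_\Lambda\lesssim\rho^{-\alpha}\qquad(\rho\geq1).
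\end{equation}
If \eqref{eq_gauss} holds with $\varsigma>1/2$, then
\begin{equation}\label{eq_rate_gauss}
\varepsilon_\Lambda\lesssim e^{-\delta\rho^2/2}\qquad(\rho\geq1).
\end{equation}
Moreover, $A-\varepsilon_\Lambda\le A_\Lambda\le A\le B\le B_\Lambda\le B+\varepsilon_\Lambda$, and the following are equivalent.
\begin{itemize}
\item[(i)] $\CL$ is a frame for some lattice.
\item[(ii)] $\CL$ is a frame whenever $\rho$ is sufficiently large.
\item[(iii)] $A>0$.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition \ref{prop_star} gives $B<\infty$. Let $\rho\geq1$. We apply Lemma \ref{lem_schur} with $\Gamma'=\Gamma\setminus\{0\}$, $q(\eta)=\rho+|\eta_1|$ and, up to a constant factor, $K(\eta)=\jp{\eta}^{-\alpha}$.

The points $z=(\eta+\gamma)/\rho$ are $1$-separated. The function $\jp{z}^{-\alpha}\jp{z_1}^{-1}$ is integrable on $\R^2$ and varies by a bounded factor on unit discs. Therefore
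\[
\sum_{\gamma:\,|\eta+\gamma|\geq\rho/2}\frac{K(\eta+\gamma)}{q(\eta+\gamma)}\lesssim\rho^{-\alpha-1},
\]
and these $\gamma$ contribute $\lesssim\rho^{-\alpha}K(\eta)(1+|\eta_1|/\rho)$ to $\Psi(\eta)$. At most one $\gamma\neq0$ has $|\eta+\gamma|<\rho/2$. It contributes at most $K(\eta)K(\eta+\gamma)(1+|\eta_1|/\rho)$ and satisfies $|\eta|\geq|\gamma|/2$. If $|\eta_1|<\rho$, it also satisfies $|\gamma_1|\le2\rho$. Altogether,
\[
\Psi(\eta)\lesssim\rho^{-\alpha}K(\eta)+\rho^{-1}1_{\{|\eta_1|\geq\rho\}}|\eta_1|K(\eta)
+\sum_{\gamma\neq0,\ |\gamma_1|\le2\rho}|\gamma|^{-\alpha}K(\eta+\gamma).
\]
A rectangle of size $4\rho\times\rho$ contains $O(1)$ points of $\Gamma$, so the coefficients $|\gamma|^{-\alpha}$ in the last sum add up to $O(\rho^{-\alpha})$. Proposition \ref{prop_star} yields $\norm{\Psi}_{(\varsigma)}\lesssim\rho^{-\alpha}$. Thus
\[
|Q_\Lambda(f)-\jp{M_mf,f}|\lesssim\rho^{-\alpha}\norm{f}_2^2.
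\]
This proves that $B_\Lambda<\infty$ and, by self-adjointness, \eqref{eq_rate_poly}. An arbitrary lattice $\Lambda$ is contained in $n^{-1}\Lambda$ for every integer $n\geq1$, so $B_\Lambda$ is always finite.

Under \eqref{eq_gauss} we take $q=1$ and $K(\eta)=e^{-\delta|\eta|^2}$. Then
\begin{equation}\label{eq_parallelogram}
K(\eta)K(\eta+\gamma)=e^{-\delta|\gamma|^2/2}e^{-2\delta|\eta+\gamma/2|^2}.
\end{equation}
The first bound of Proposition \ref{prop_star} is uniform in $y$. Hence, for every lattice and every symmetric $\Gamma'\subseteq\Gamma$,
\begin{equation}\label{eq_gauss_terms}
\sum_{\gamma\in\Gamma'}|E_\gamma(f)|\lesssim\norm{f}_2^2\sum_{\gamma\in\Gamma'}e^{-\delta|\gamma|^2/2}.
\end{equation}
There are $O(n^2)$ points of $\Gamma$ with $n\rho\le|\gamma|<(n+1)\rho$, and \eqref{eq_rate_gauss} follows. The remaining assertions follow from these estimates and Lemma \ref{lem_nec}.
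\end{proof}

\begin{rem}
If $\Lambda=P\Z^2$ and $P$ has singular values $a,b$, then $\rho\geq1/\max(a,b)$. So the error bound of \cite{HGR} holds with $\tau=\delta/2$. Also, the approximate expansion $|\Lambda|S_\Lambda M_{1/m}f$ reproduces $f$ with relative error at most $\varepsilon_\Lambda/A$.
\end{rem}

For smooth windows no moment condition has to be assumed.

\begin{theorem}\label{th_smooth}
Let $\varphi_0,\varphi$ be Schwartz functions. Then each of {\rm(i)} and {\rm(ii)} is equivalent to $0<A\le B<\infty$. If in addition $\hp\not\equiv0$ is real analytic, then these conditions are equivalent to \eqref{eq_iff}.
\end{theorem}

\begin{proof}
By Lemma \ref{lem_nec}, (i) implies $0<A\le B<\infty$. If $B<\infty$, then $\int|\hp|^2\eta_1^{-2}<\infty$ by Lemma \ref{lem_lower}, and so $\hp(0,\cdot)\equiv0$. Conversely, this vanishing gives \eqref{eq_poly} with $\varsigma=1$ and any $\alpha$, and hence $B<\infty$. The first claim now follows from Theorem \ref{th_frame}.

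For the second, suppose that $\hp(0,\cdot)\equiv0$. If $\hz(0)\neq0$, then $A>0$ by Proposition \ref{prop_cover}. If $\hz(0)=0$, then $m(\xi)\lesssim|\xi|^2(1+\sum_j2^j16^{-j})$, so $A=0$.
\end{proof}

\begin{rem}
The theorem applies to all nonzero finite sums of modulated Gaussians and to all nonzero $\varphi\in C_c^\infty(\R^2)$. In \eqref{eq_pure} one can take Morlet's two-term function $g(t)=e^{-\delta_0(t-t_1)^2}-e^{-\delta_0t_1^2}e^{-\delta_0t^2}$ with any $t_1\neq0$. The hypothesis $\varsigma>2$ would require at least four terms there.
\end{rem}

\subsection{Sharpness}

\begin{prop}\label{prop_sharp}\leavevmode
\begin{itemize}
\item[(a)] Suppose that $\hz$ and $\hp$ equal the right-hand sides of \eqref{eq_poly}, or of \eqref{eq_gauss}. Then \eqref{eq_rate_poly}, or \eqref{eq_rate_gauss} respectively, can be reversed for all lattices with $\rho\geq1$.
\item[(b)] There are windows that satisfy $0<A\le B<\infty$ and \eqref{eq_gauss} with $\varsigma=1/2$, and for which $B_{a\Z\times b\Z}=\infty$ for all $a,b>0$.
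\item[(c)] The same holds with \eqref{eq_poly} in place of \eqref{eq_gauss}, for $\alpha=1$ and every $\varsigma>0$.
\end{itemize}
\end{prop}

\begin{proof}
(a) If $\hf\geq0$, all terms of \eqref{eq_expand} are nonnegative. Fix $\gamma\in\Gamma$ with $|\gamma|=\rho$. Then
\[
\varepsilon_\Lambda\norm{f}_2^2\geq\int\hf(\eta)\hf(\eta+\gamma)\hz(\eta)\hz(\eta+\gamma)\,d\eta.
\]
Let $\hf$ be the characteristic function of the union of two unit discs. In the polynomial case center them at $0$ and $\gamma$. In the Gaussian case center them at $\pm\gamma/2$ and use \eqref{eq_parallelogram}.

For (b) and (c) we take
\[
\hz(\eta)=e^{-\delta|\eta|^2},\qquad \hp(\eta)=\eta_1^2e^{-2\delta|\eta|^2}+\Phi(\eta),
\]
where $0\le\Phi\in L^2$ and $\norm{\Phi^2}_*<\infty$. Propositions \ref{prop_star} and \ref{prop_cover}, applied to the first summand, give $0<A\le B<\infty$. Put $\hf=\chi_R$ in \eqref{eq_expand} and keep only the terms with $\gamma_1=0$. By \eqref{eq_liminf} and Fatou's lemma,
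\begin{equation}\label{eq_test}
24\pi B_{a\Z\times b\Z}\geq\int\Phi(\eta)\sum_{l\in\Z}\Phi(\eta_1,\eta_2+l/b)\,\frac{d\eta}{\eta_1^2}.
\end{equation}

For (c), let $\Phi(\eta)=1_{[1,2]}(\eta_1)\jp{\eta_2}^{-1}$. Then $\norm{\Phi^2}_*<\infty$ by \eqref{eq_whitney}, and the series in \eqref{eq_test} diverges.

For (b), let $v_n=2^n$ and $N_n=\lceil v_n^{-2}e^{2\delta v_n^2}\rceil$. Choose pairwise disjoint sets $U_n\subseteq(0,1]$, where $U_n$ is a union of $N_n$ intervals $(u,2u]$ with $u\in2^\Z$. Put
\[
\Phi(\eta)=\sum_{n\geq1}|\eta_1|^{1/2}e^{-\delta v_n^2}\,1_{U_n\times[0,v_n]}(\eta).
\]
Then \eqref{eq_gauss} holds with $\varsigma=1/2$. The rectangle $(u,2u]\times[0,v_n]$ is covered by $v_n/u$ sets $W_{u,t}$. Hence Lemma \ref{lem_squares} gives
\[
\norm{\Phi^2}_*\lesssim\sum_nN_nv_ne^{-2\delta v_n^2}<\infty.
\]
On the other hand, the right-hand side of \eqref{eq_test} is at least
\[
\log2\sum_nN_nv_n\lfloor bv_n\rfloor e^{-2\delta v_n^2}=\infty.\qedhere
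\]
\end{proof}

\section{Frames with an arbitrary transversal step}\label{sec_cusp}

In this section we assume \eqref{eq_gauss} with $\varsigma>1/2$. We also assume that, for some $\beta,d>0$ and $0<t_0\le1/2$,
\begin{equation}\label{eq_sep}
\begin{gathered}
\hp(\xi)=g(\xi_1)e^{-\beta\xi_2^2},\\
|g(t)|\gtrsim|t|^d\quad(|t|\le t_0),\qquad|\hz(\xi)|\gtrsim1\quad(|\xi|\le t_0).
\end{gathered}
\end{equation}
These conditions hold for \eqref{eq_pure} with a Gaussian $\varphi_0$.

\begin{theorem}\label{th_cusp}
There is $c>0$ such that $\mathcal{C}_{a\Z\times b\Z}$ is a frame whenever $a(1+b)\le c$.
\end{theorem}

For large $b$ we can no longer treat the terms $E_\gamma$ with $\gamma_1=0$ as errors. We collect them in
\[
Q^b(f)=\sum_{n\in\Z}E_{(0,n/b)}(f)
=\sum_G\int_{|\eta_2|\le1/(2b)}\Big|\sum_nG(\eta_1,\eta_2+n/b)\Big|^2d\eta
\]
and bound this form from below. Until the proof of the theorem we assume $b\geq1$.

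At scale $j$ we write $s=2^j$, $\be_k=R_{-2\pi k/s}(1,0)$ and $H_j(\zeta)=s\hf(s\zeta)$. For any vector $\be$ let $\be^\perp=R_{\pi/2}\be$. Since $A_{j,k}^*\eta=s^2\eta_1\be_k+s\eta_2\be_k^\perp$, the contribution of $(j,k)$ to $Q^b(f)$ is $\int|g(t/s)|^2p_{j,k}(t)\,dt$, where
\[
p_{j,k}(t)=\int_{|y|\le1/(2b)}\Big|\sum_nH_j\big(t\be_k+(y+n/b)\be_k^\perp\big)e^{-\beta(y+n/b)^2}\Big|^2dy.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq_p}
\int p_{j,k}(t)\,dt\lesssim b\norm{f}_2^2.
\end{equation}

\subsection{High frequencies}
Where $\eta_1$ is small, many directions $k$ see the same frequency. We use them to compensate for the missing translations, by means of the following form of Hermite's formula.

\begin{lemma}\label{lem_hermite}
Let $h$ be entire and $0<\varepsilon\le1$. Suppose that $w_1,\dots,w_N$ satisfy $|w_l|\le R$ and $|w_l-w_n|\geq\varepsilon R|l-n|/N$. Then
\[
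|h(0)|\le(2e/\varepsilon)^N\max_l|h(w_l)|+\frac{2^{-N}}{2\pi}\int_0^{2\pi}|h(3Re^{i\theta})|\,d\theta.
\]
\end{lemma}

\begin{proof}
We may assume that no $w_l$ is $0$. With $\Pi(w)=\prod_l(w-w_l)$, the residue theorem gives
\[
h(0)=\sum_lh(w_l)\prod_{n\neq l}\frac{w_n}{w_n-w_l}
+\frac1{2\pi i}\int_{|w|=3R}\frac{\Pi(0)}{\Pi(w)}h(w)\frac{dw}{w}.
\]
On the circle, $|\Pi(0)/\Pi(w)|\le2^{-N}$. The $l$-th product has modulus at most $(N/\varepsilon)^{N-1}/((l-1)!(N-l)!)$. These numbers add up to $(2N/\varepsilon)^{N-1}/(N-1)!\le(2e/\varepsilon)^N$.
\end{proof}

\begin{lemma}\label{lem_high}
There is $C$ such that, for all $b\geq1$ and all integers $N\geq Cb^2$,
\[
\int_{|\xi|\geq4^N}|\hf|^2\le C^NQ^b(f)+2^{-N}\norm{f}_2^2.
\]
\end{lemma}

\begin{proof}
Let $u=b/N$. We may assume that $9u\le t_0$ and $2^N\geq6N$. For $j\geq N$ and $s=2^j$ put $\Omega_j=\{us\le|\omega|\le4us\}$, and note that $us\geq2^j/j$. Define
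\begin{align*}
V(x,\omega)&=\int H_j(\zeta)e^{-\beta|\zeta-\omega|^2}e^{2\pi ix\cdot\zeta}d\zeta,\\
I_{j,\beta}(\omega)&=\int|H_j(\zeta)|^2e^{-\beta|\zeta-\omega|^2}d\zeta.
\end{align*}
The function $V$ is entire in $x$, and $\int_{\R^2}|V(x,\omega)|^2dx=I_{j,2\beta}(\omega)$.

\step{Step 1.} We estimate $I_{j,2\beta}(\omega)$ for a fixed $\omega=\sigma\be\in\Omega_j$, where $\sigma=|\omega|$.

For $x\in\R^2$ let $h_x(w)=V(x+w\be^\perp,\omega)$. Completing the square gives, for real $y$ and $q$,
\begin{equation}\label{eq_shift}
h_x(y-i\beta q/\pi)=e^{\beta q^2}V(x+y\be^\perp,\omega+q\be^\perp).
\end{equation}
Since $|\zeta\cdot\be^\perp|\le|\zeta-\omega|$, Plancherel's theorem gives
\begin{equation}\label{eq_circle}
\int|h_x(w)|^2dx\le e^{4\pi^2|w|^2/\beta}I_{j,\beta}(\omega).
\end{equation}

Exactly $N$ of the directions have the form $\be_{k_l}=R_{\vartheta_l}\be$ with
\[
0\le\vartheta_1<\dots<\vartheta_N<2\pi N/s\le\pi/3.
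\]
Put $q_l=\sigma\tan\vartheta_l$ and $\sigma_l=\sigma/\cos\vartheta_l$. Then
\[
\omega+q_l\be^\perp=\sigma_l\be_{k_l},\qquad0\le q_l\le16\pi b,\qquad q_{l+1}-q_l\geq2\pi b/N.
\]
Let $y_l(x)$ be the unique number in $[0,b/\cos\vartheta_l)$ such that
\[
(x+y_l(x)\be^\perp)\cdot\be_{k_l}^\perp\in b\Z,
\]
and let $w_l(x)=y_l(x)-i\beta q_l/\pi$. For every $x$ these nodes satisfy the hypotheses of Lemma \ref{lem_hermite}, with $R=(2+16\beta)b$ and $\varepsilon=\beta/(1+8\beta)$.

Fix $l$ and write $k=k_l$. Each $x$ has a unique representation $x=t\be_k+bn\be_k^\perp-y\be^\perp$ with $t\in\R$, $n\in\Z$ and $y\in[0,b/\cos\vartheta_l)$. Here $y=y_l(x)$ and $dx=\cos\vartheta_l\,dt\,dy$. We use \eqref{eq_shift}, and then Plancherel's theorem in $t$ and Parseval's identity in $n$:
\begin{align*}
\int|h_x(w_l(x))|^2dx
&=e^{2\beta q_l^2}\,b\sum_n\int|V(t\be_k+bn\be_k^\perp,\sigma_l\be_k)|^2dt\\
&=e^{2\beta q_l^2}\int e^{-2\beta(t-\sigma_l)^2}p_{j,k}(t)\,dt.
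\end{align*}
Now apply Lemma \ref{lem_hermite} to $h_x$, square, and integrate in $x$. Using \eqref{eq_circle} and $b^2\le N$, we find a constant $C_1$ such that
\begin{equation}\label{eq_local}
I_{j,2\beta}(\omega)\le C_1^N\sum_{l=1}^N\int e^{-2\beta(t-\sigma_l)^2}p_{j,k_l}(t)\,dt+4^{-N}e^{C_1b^2}I_{j,\beta}(\omega).
\end{equation}

\step{Step 2.} We integrate \eqref{eq_local} over $\Omega_j$ and sum over $j\geq N$.

If $\zeta\in\Omega_j$, then $\int_{\Omega_j}e^{-2\beta|\zeta-\omega|^2}d\omega\gtrsim1$. The annuli $2^j\Omega_j$ cover $\{|\xi|\geq4^N\}$. Hence the left-hand side yields at least a constant multiple of $\int_{|\xi|\geq4^N}|\hf|^2$.

For each $\xi$, at most three $j$ satisfy $u4^j/2\le|\xi|\le8u4^j$. For the other $j$, the distance from $2^{-j}\xi$ to $\Omega_j$ is at least $2^j/(2j)$. Therefore
\[
\sum_{j\geq N}\int_{\Omega_j}I_{j,\beta}(\omega)\,d\omega
=\int|\hf(\xi)|^2\sum_{j\geq N}\int_{\Omega_j}e^{-\beta|2^{-j}\xi-\omega|^2}d\omega\,d\xi\lesssim\norm{f}_2^2.
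\]

A given $k$ occurs among the $k_l$ only when $\be$ lies in an arc of length $2\pi N/s$. In polar coordinates, the integral over $\Omega_j$ of the sum over $l$ in \eqref{eq_local} is thus at most
\[
8\pi b\sum_k\int p_{j,k}(t)\int_{us}^{8us}e^{-2\beta(t-\sigma')^2}d\sigma'\,dt.
\]
For $t\in[us/2,9us]$ the inner integral is $\lesssim1\lesssim N^{2d}|g(t/s)|^2$, by \eqref{eq_sep}. For all other $t$ it is $\lesssim e^{-\beta(us)^2/4}$, and there we use \eqref{eq_p}. Altogether,
\begin{multline*}
\int_{|\xi|\geq4^N}|\hf|^2\lesssim C_1^NbN^{2d}Q^b(f)\\
+\Big(C_1^Nb^2\sum_{j\geq N}2^je^{-\beta4^j/(4j^2)}+4^{-N}e^{C_1b^2}\Big)\norm{f}_2^2.
\end{multline*}
The bracket is $O(3^{-N})$ once $N/b^2$ is large, and the lemma follows.
\end{proof}

\subsection{Low frequencies}
On a bounded set of frequencies, it is enough to average over the directions of one fine scale.

\begin{lemma}\label{lem_low}
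There is $C$ such that, for all $b\geq1$ and all integers $N\geq Cb^2$,
\[
\int_{t_0/b\le|\xi|\le4^N}|\hf|^2\le C^NQ^b(f)+2^{-N}\norm{f}_2^2.
\]
\end{lemma}

\begin{proof}
Let $r=4^N$, $j=6N$ and $s=2^j$. We may assume that $r\le s/(2b)$ and $r\le t_0s^2$. Put $z_{k,n}=sn\be_k^\perp/b$ and
\[
P_k(\xi)=\sum_n\hf(\xi+z_{k,n})e^{-\beta(\xi\cdot\be_k^\perp/s+n/b)^2}.
\]
The definition of $Q^b$ gives
\[
Q^b(f)\geq\sum_k\int_{|\xi|\le r}|g(\xi\cdot\be_k/s^2)|^2|P_k(\xi)|^2d\xi.
\]
For $|\xi|\le r$ we isolate the term $n=0$ and obtain, by Cauchy--Schwarz,
\[
|\hf(\xi)|^2\lesssim|P_k(\xi)|^2+b\sum_{n\neq0}|\hf(\xi+z_{k,n})|^2.
\]
The set of directions is invariant under $R_{\pi/2}$, so at least $s/2$ of them satisfy $|\xi\cdot\be_k|\geq|\xi|/2$. We average over these, integrate, and use \eqref{eq_sep}:
\[
\int_{t_0/b\le|\xi|\le r}|\hf|^2\lesssim(bs^2)^{2d}Q^b(f)
+\frac bs\sum_k\sum_{n\neq0}\int_{|\xi-z_{k,n}|\le r}|\hf|^2.
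\]
The points $z_{k,n}$ with $n\geq1$ are $1/b$-separated, and so are those with $n\le-1$. Hence the discs overlap $O(b^2r^2)$ times. The last term is therefore $\lesssim b^3r^2s^{-1}\norm{f}_2^2=b^34^{-N}\norm{f}_2^2$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_cusp}]
The upper frame bound is given by Theorem \ref{th_frame}. For the lower bound, first let $b\geq1$. If $|\xi|<t_0/b$, then \eqref{eq_sep} and Cauchy--Schwarz give
\[
|\hf(\xi)|^2\lesssim\Big|\sum_nG_0(\xi_1,\xi_2+n/b)\Big|^2+b\sum_{n\neq0}|\hf(\xi_1,\xi_2+n/b)|^2.
\]
The translates of this disc by the vectors $(0,n/b)$ are disjoint. Together with Lemmas \ref{lem_high} and \ref{lem_low}, this yields
\[
\norm{f}_2^2\lesssim Q^b(f)+b\int_{|\xi|\geq t_0/b}|\hf|^2\lesssim bC^NQ^b(f)+b2^{-N}\norm{f}_2^2.
\]
Take $N=\lceil C'b^2\rceil$ with $C'$ large, and absorb the last term. We obtain
\begin{equation}\label{eq_semi}
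Q^b(f)\geq e^{-C''b^2}\norm{f}_2^2\qquad(b\geq1).
\end{equation}
For $a\le1$, the estimate \eqref{eq_gauss_terms} with $\Gamma'=\{\gamma\in\Gamma:\gamma_1\neq0\}$ gives
\[
|Q_{a\Z\times b\Z}(f)-Q^b(f)|\lesssim b\,e^{-\delta/(2a^2)}\norm{f}_2^2.
\]
If $ab$ is small enough, this is at most half of the bound in \eqref{eq_semi}.

If $b<1$, choose an integer $n$ with $1\le nb\le2$ and apply the result to the sublattice $a\Z\times nb\Z$.
\end{proof}

\begin{rem}
Suppose in addition that $\hz$ and $\hp$ vanish for $|\xi_1|>L$. Then $Q_{a\Z\times b\Z}=Q^b$ for $a\le1/(2L)$, and \eqref{eq_semi} gives a frame for all such $a$ and \emph{all} $b>0$. Thus the class of windows considered in \cite{HGR} contains a fixed pair that generates frames on lattices of arbitrarily large volume.
\end{rem}

\section{Obstructions on sparse lattices}\label{sec_obstruction}

Throughout this section $\varphi_0$ is a Gaussian, $\varphi$ is given by \eqref{eq_pure}, and $\Lambda=a\Z\times b\Z$.

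\begin{theorem}\label{th_obstruction}
There is $C>0$ such that $\CL$ is not a frame whenever $a^2\log(2+b)\geq C$.
\end{theorem}

We pass to a limit at high frequencies and show that the limit system is incomplete. A family $(\psi_n)$ has a \emph{lower Riesz bound} if $\norm{\sum c_n\psi_n}^2\geq c\sum|c_n|^2$ for some $c>0$ and all finite sums. In that case no nontrivial finite combination of some members lies in the closed span of the others. We shall obtain incompleteness by proving such a bound for a strictly larger system.

\subsection{The limit system}
Let $\D$ be the group of dyadic rationals. Let $\mathcal H=L^2(\D\times\R)$, with the counting measure on $\D$ and the measure $dt/|t|$ on $\R$. Put $\kappa=\pi^2/\beta$ and $\phi(y)=e^{-\kappa y^2}$. For $p,n,\ell\in\Z$ and a coset $\tau\in\D/2^p\Z$ define
\[
\psi_{p,\tau,n,\ell}(\nu,t)=1_\tau(\nu)\,g(4^{-p}t)\,\phi\Big(b\ell+\frac{2^p\nu}{2\pi t}\Big)e^{-2\pi ian4^{-p}t}.
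\]
As $\nu$ runs through $\tau$, the argument of $\phi$ runs through an arithmetic progression with step $4^p/(2\pi|t|)$. Hence
\begin{equation}\label{eq_ap}
\sum_{\nu\in\tau}\phi\Big(b\ell+\frac{2^p\nu}{2\pi t}\Big)\lesssim1+4^{-p}|t|,
\end{equation}
and $\psi_{p,\tau,n,\ell}\in\mathcal H$. We call $v\in\mathcal H$ even if $v(\nu,-t)=v(\nu,t)$.

\begin{lemma}\label{lem_limit}
If $\CL$ is a frame, then no nonzero even $v\in\mathcal H$ is orthogonal to all $\psi_{p,\tau,n,\ell}$.
\end{lemma}

\begin{proof}
First let $v$ be even and nonzero for only finitely many $\nu$, with each $v(\nu,\cdot)$ in $C_c(\R\setminus\{0\})$. In this proof the implicit constants may depend on $v$ and $\Lambda$. Let $J$ be so large that all relevant $2^J\nu$ are even integers, and define
\[
\widehat{f_J}(r\cos\theta,r\sin\theta)=r^{-1}\sum_\nu v(\nu,4^{-J}r)e^{i2^J\nu\theta}.
\]
Then $\norm{f_J}_2^2=\pi\norm{v}^2$. The term $G_0$ in \eqref{eq_per} tends to $0$ as $J\to\infty$, since $\norm{\widehat{f_J}}_\infty\lesssim4^{-J}$.

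Let $j=J+p\geq1$ and $|\eta|_j=(\eta_1^2+4^{-j}\eta_2^2)^{1/2}$. Then
\[
F_{j,k}=2^{-j/2}\sum_{\tau\in\D/2^p\Z}e^{-2\pi ik2^{-p}\tau}\,U^J_{p,\tau},
\]
where
\[
U^J_{p,\tau}(\eta)=|\eta|_j^{-1}\sum_{\nu\in\tau}v(\nu,4^p|\eta|_j)\,e^{i2^J\nu\arctan(2^{-j}\eta_2/\eta_1)}.
\]
By the orthogonality of characters in $k$, scale $j$ contributes
\begin{equation}\label{eq_scale}
\sum_\tau\int_{\R^2/\Gamma}\Big|\sum_\gamma\big(U^J_{p,\tau}\overline{\hp}\big)(\eta+\gamma)\Big|^2d\eta
\end{equation}
to $Q_\Lambda(f_J)$. The number of nonzero terms $\tau$ is bounded. We have $|U^J_{p,\tau}|\lesssim4^p$, and $|\eta_1|\lesssim4^{-p}$ on its support. Also $|\hp(\eta)|\lesssim|\eta_1|e^{-\delta|\eta|^2}$ for some $\delta>0$. By Cauchy--Schwarz, \eqref{eq_scale} is $\lesssim16^p\min(1,64^{-p})$ uniformly in $J$, and this is summable in $p$.

For fixed $p$ and $\eta_1\neq0$,
\[
U^J_{p,\tau}(\eta)\longrightarrow|\eta_1|^{-1}\sum_{\nu\in\tau}v(\nu,4^p\eta_1)e^{i2^{-p}\nu\eta_2/\eta_1}\qquad(J\to\infty).
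\]
We pass to the limit by dominated convergence, apply Parseval's identity on $\R^2/\Gamma$, and evaluate the Gaussian integral in $\eta_2$. With $t=4^p\eta_1$ this gives
\[
\lim_{J\to\infty}Q_\Lambda(f_J)=\frac{\pi ab}{\beta}\sum_{p,\tau,n,\ell}|\jp{v,\psi_{p,\tau,n,\ell}}|^2.
\]
So the right-hand side lies between $\pi A_\Lambda\norm{v}^2$ and $\pi B_\Lambda\norm{v}^2$ for a dense set of even $v$. The upper bound extends to all even $v$ by Fatou's lemma. The lower bound then extends by continuity.
\end{proof}

\subsection{Large steps in the direction of oscillation}
We use Hardy's theorem \cite{Ha}: if $|h(t)|\lesssim e^{-rt^2}$ and $|\widehat h(x)|\lesssim e^{-r'x^2}$ on $\R$, with $r,r'>0$ and $rr'>\pi^2$, then $h=0$.

\begin{lemma}\label{lem_a}
There is $a_1$ such that $\CL$ is not a frame for any $a\geq a_1$ and $b>0$.
\end{lemma}

\begin{proof}
Let $g^+$ and $g^-$ be the even and odd parts of $g$, and discard one of them if it is zero. Each remaining $g^\epsilon$ again has the form \eqref{eq_pure}. In $L^2(\R,dt/|t|)$ consider the family $\mathcal G_a$ of functions
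\[
g^\epsilon_{p,x}(t)=g^\epsilon(4^{-p}t)e^{-2\pi ixt}\qquad(p\in\Z,\ x\in4^{-p}a\Z).
\]

\step{Step 1.} The members with a common $x$ have a lower Riesz bound that is independent of $x$ and $a$.

Members with a common $x$ and opposite $\epsilon$ are orthogonal. For fixed $\epsilon$, Parseval's identity gives
\[
\int\Big|\sum_pc_pg^\epsilon(4^{-p}t)\Big|^2\frac{dt}{|t|}\geq\min_{|z|=1}\sigma(z)\sum_p|c_p|^2,
\]
where $\sigma$ is the continuous function
\[
\sigma(z)=\int_{1\le|t|\le4}\Big|\sum_{p\in\Z}z^pg^\epsilon(4^pt)\Big|^2\frac{dt}{|t|}.
\]
Suppose that $\sigma(z)=0$. By dilation, the inner series vanishes for all $t$. Thus
\[
h(t):=\sum_{p\le0}z^pg^\epsilon(4^pt)=-\sum_{p\geq1}z^pg^\epsilon(4^pt).
\]
Since $|g^\epsilon(t)|\lesssim|t|$, the first series converges locally uniformly and in $\mathcal S'(\R)$. Since $|g^\epsilon(t)|\lesssim e^{-\delta_0t^2/2}$, the second series shows that $|h(t)|\lesssim e^{-8\delta_0t^2}$. In particular $\widehat h$ is bounded and continuous. For $|x|>1$ the first series gives
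\[
|\widehat h(x)|\le\sum_{p\le0}4^{-p}|\widehat{g^\epsilon}(4^{-p}x)|\lesssim e^{-\pi^2x^2/\delta_0}.
\]
By Hardy's theorem $h=0$. Then $g^\epsilon(t)=h(t)-z^{-1}h(t/4)$ vanishes, a contradiction.

\step{Step 2.} For large $a$, the family $\mathcal G_a$ has a lower Riesz bound.

Let $l\geq0$. The function $4^lg^\epsilon(t)\overline{g^{\epsilon'}(4^{-l}t)}/|t|$ is $|t|$ times a Schwartz function whose seminorms are bounded in $l$. Its $L^1$-norm and the total mass of its second derivative are therefore bounded in $l$. It follows that
\[
|\jp{g^\epsilon_{p,x},g^{\epsilon'}_{p+l,x'}}|\lesssim4^{-l}(1+4^p|x-x'|)^{-2}.
\]
For $a\geq1$, the sum of these bounds over $x'\neq x$ is $O(1/a)$, and the sum over $x$ is $O(4^{-l})$. By Schur's test, the entries with $x\neq x'$ and scale difference $l$ form a matrix of norm $O(2^{-l}a^{-1/2})$. So the part of the Gram matrix with $x\neq x'$ has norm $O(a^{-1/2})$. By Step 1 the remaining part is bounded below, uniformly in $a$.

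\step{Step 3.} Let $a$ be so large that Step 2 applies to $\mathcal G_{a/2}$. Let $X$ be the closed span of $\mathcal G_a$, which is invariant under $t\mapsto-t$. One of the even functions $g^+(t)\cos(\pi at)$ and $g^-(t)\sin(\pi at)$ is nonzero. It is a combination of members of $\mathcal G_{a/2}\setminus\mathcal G_a$, so it does not lie in $X$. Its projection $v_0$ onto $X^\perp$ is nonzero and even. The function $v(\nu,t)=1_{\{0\}}(\nu)v_0(t)$ is orthogonal to all $\psi_{p,\tau,n,\ell}$, and Lemma \ref{lem_limit} applies.
\end{proof}

\subsection{Large transversal steps}

\begin{lemma}\label{lem_b}
There is $C$ such that $\CL$ is not a frame if $a\le a_1$ and $b\geq e^{C/a^2}$.
\end{lemma}

\begin{proof}
The span of $g(t)$ and $g(-t)$ has a basis $(g_r)$, with one or two elements, such that
\[
g_r(t)=e^{-\delta_0t^2+\lambda_rt}(1+o(1))\qquad(t\to+\infty)
\]
for distinct real numbers $\lambda_r$. Let $\mathcal F_b$ be the family of all $\psi_{p,\tau,n,\ell}$, with $g$ replaced by each $g_r$ in turn, restricted to $t>0$. Put
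\[
T=K/a,\qquad Y=T\sqrt{2\delta_0/\kappa},\qquad L=\lceil12\delta_0T^2\rceil,\qquad b_0=2^{L+1}(Y+1).
\]
Here $K\geq20$ is a large constant, so that $T\geq K/a_1$ is also large. The implicit constants below do not depend on $K$, $a$ or $b$. We claim that $\mathcal F_b$ has a lower Riesz bound when $b\geq b_0$.

Write $y_p=2^p\nu/(2\pi t)$. A finite combination of members of $\mathcal F_b$ has the form $\sum_ps_p$, where
\[
s_p(\nu,t)=\sum_\ell\phi(b\ell+y_p)\sum_rc_{p,\tau,\ell,r}(4^{-p}t)\,g_r(4^{-p}t)\qquad(\nu\in\tau)
\]
and the $c_{p,\tau,\ell,r}$ are trigonometric polynomials of period $1/a$. The number
\[
N_p^2=\sum_{\tau,\ell,r}\int_0^{1/a}|c_{p,\tau,\ell,r}(t)|^2dt
\]
is $1/a$ times the sum of the squared moduli of the coefficients at scale $p$. We estimate the combination on the pairwise disjoint sets
\[
Z_p=\{(\nu,t):\ T\le4^{-p}t\le1.1\,T,\ y_p\in[Y,Y+1]+b\Z\}.
\]
At a point of $Z_p$, call the term of $s_p$ with $b\ell+y_p\in[Y,Y+1]$ the principal term.

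\step{Step 1.} The squared norm of the principal term on $Z_p$ is at least $e^{-7\delta_0T^2}N_p^2$.

Let $t\in[T,T+1/a]$, so that $t+1/a\le1.1\,T$. For large $T$ and all scalars $c_r$,
\begin{equation}\label{eq_two}
\sum_{n=0}^1\Big|\sum_rc_rg_r(t+n/a)\Big|^2\geq e^{-2.5\,\delta_0T^2}\sum_r|c_r|^2.
\end{equation}
This is clear if the basis has one element. Otherwise, remove the factor $e^{-\delta_0(t+n/a)^2}\geq e^{-1.21\,\delta_0T^2}$ from the $n$-th row of the matrix $(g_r(t+n/a))$. The remaining entries are at most $e^{CT}$ in modulus. Their determinant is at least $e^{-CT}$ in modulus, because $\lambda_1\neq\lambda_2$ and $1/a\geq1/a_1$. This proves \eqref{eq_two}.

Given $\tau$, $\ell$ and $t$ with $4^{-p}t\geq T$, some $\nu\in\tau$ satisfies $b\ell+y_p\in[Y,Y+1]$, since the progression in \eqref{eq_ap} has step less than $1$. By periodicity and \eqref{eq_two}, the squared norm in question is therefore at least
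\[
(2T)^{-1}e^{-2\kappa(Y+1)^2-2.5\,\delta_0T^2}N_p^2.
\]
As $2\kappa Y^2=4\delta_0T^2$, this gives the assertion for large $T$.

\step{Step 2.} For $l\in\Z$, with the principal term omitted if $l=0$,
\begin{equation}\label{eq_cross}
\norm{s_{p+l}}_{L^2(Z_p)}^2\lesssim2^{-|l|}T^2e^{-8\delta_0T^2}N_{p+l}^2.
\end{equation}

Let $\varepsilon_l$ be the supremum on $Z_p$ of $\sum_\ell\phi(b\ell+y_{p+l})$, with the same omission. We apply Cauchy--Schwarz in $\ell$ with the weights $\phi(b\ell+y_{p+l})$, and sum over $\nu$ using \eqref{eq_ap}. Since $\sum_r|g_r(t)|^2(1+t)/t\lesssim te^{-\delta_0t^2}$ for $t>0$, we get
\begin{align*}
\norm{s_{p+l}}_{L^2(Z_p)}^2
&\lesssim\varepsilon_l\sum_{\tau,\ell,r}\int_{4^{-l}[T,\,1.1T]}|c_{p+l,\tau,\ell,r}(t)|^2\,te^{-\delta_0t^2}dt\\
&\lesssim\varepsilon_l\,(1+4^{-l}T)\,4^{-l}T\,e^{-\delta_016^{-l}T^2}N_{p+l}^2.
\end{align*}
We always have $\varepsilon_l\lesssim1$. This proves \eqref{eq_cross} for $l<0$. It also proves it for $l>L$, because $2^{-L}\le e^{-8\delta_0T^2}$. For $1\le l\le L$, the number $y_{p+l}=2^ly_p$ has distance at least $2Y$ from $b\Z$, since $2^L(Y+1)\le b/2$. For $l=0$ the non-principal terms have $|b\ell+y_p|\geq2Y$. In both cases $\varepsilon_l\lesssim e^{-4\kappa Y^2}=e^{-8\delta_0T^2}$, and \eqref{eq_cross} follows.

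\step{Step 3.} By Steps 1 and 2 and Minkowski's inequality,
\[
\Big\|\sum_ps_p\Big\|\geq\big(e^{-3.5\,\delta_0T^2}-CTe^{-4\delta_0T^2}\big)\Big(\sum_pN_p^2\Big)^{1/2}.
\]
We fix $K$ so large that the first factor is positive for all $T\geq K/a_1$. This proves the claim.

Now let $b\geq2b_0$. The claim applies to $\mathcal F_{b/2}$, which contains $\mathcal F_b$ as a proper subfamily. Hence some nonzero $v\in L^2(\D\times(0,\infty))$ is orthogonal to $\mathcal F_b$. Replacing $t$ by $-t$ in $\psi_{p,\tau,n,\ell}$ amounts to replacing $(g,n,\ell)$ by $(g(-\,\cdot),-n,-\ell)$. So the even extension of $v$ is orthogonal to all $\psi_{p,\tau,n,\ell}$, and $\CL$ is not a frame by Lemma \ref{lem_limit}. Finally, $2b_0\le e^{C/a^2}$ for $a\le a_1$ and a suitable $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_obstruction}]
If $a\geq a_1$, apply Lemma \ref{lem_a}. If $a<a_1$ and $a^2\log(2+b)$ exceeds a sufficiently large constant, apply Lemma \ref{lem_b}.
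\end{proof}

\begin{rem}
For $b$ in a bounded range, \eqref{eq_frameset} determines the admissible steps $a$ up to a constant factor. As $b\to\infty$, their supremum lies between constant multiples of $1/b$ and $(\log b)^{-1/2}$. We leave open its exact order, and in particular whether the windows \eqref{eq_pure} generate frames on lattices of arbitrarily large volume.
\end{rem}

\end{document}
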